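# Toric del Pezzo mirrors and dimer models: a proof by adding diagonals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda and Yamazaki showed that the vanishing cycles of a mirror of each toric del Pezzo surface are the faces of a dimer model embedded by the argument map. They deduced homological mirror symmetry for the toric orbifolds of these surfaces. Their proof treats the five surfaces separately and reads the answer from plots. We give a proof that uses no plots or numerical computation. For $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$, a one-line formula contracts a face boundary to a critical point. One perturbation argument then shows that each blow-up of $\mathbb P^2$ adds a diagonal to a hexagonal face.

## 1. The theorem

Let $W$ be a Laurent polynomial on $(\mathbb C^\times)^2$. Put $\Sigma=W^{-1}(0)$, and let $\operatorname{Arg}:(\mathbb C^\times)^2\to T=(\mathbb R/2\pi\mathbb Z)^2$ be the argument map.

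A *dimer model* is a bipartite graph $G\subset T$, with black and white nodes, whose faces are discs. We also regard each edge $e$ as an arrow from a face $s(e)$ to a face $t(e)$, crossing the edge with the white node on its right. *Consistency* is meant in the sense of [IU1, Definition 3.5]. For a perfect matching $D$, the *characteristic polygon* of $(G,D)$ is the convex hull of the height changes
$$[1_D-1_{D'}]\in H^1(T;\mathbb Z)=\mathbb Z^2,$$
where $D'$ runs over all perfect matchings [IU2, §4].

We use the conventions of [S1]. Vanishing paths are ordered clockwise, polygon boundaries run counterclockwise, and vanishing cycles are taken up to Hamiltonian isotopy.

**Theorem 1** ([UY, Theorem 1.4]). *Let $\Delta$ be the fan polygon of $\mathbb P^1\times\mathbb P^1$, or of $\mathbb P^2$ blown up at $k\le3$ torus-fixed points. There are a Lefschetz fibration $W$ with Newton polygon $\Delta$ and a distinguished basis of vanishing cycles $C_1,\dots,C_n\subset\Sigma$ with the following properties.*

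1. *Every point outside $\bigcup C_i$ lies in at most one polygon bounded by $\bigcup C_i$. Contracting these polygons gives a bipartite graph $Y\subset\Sigma$.*
2. *$\operatorname{Arg}$ is injective on $Y$, and $G=\operatorname{Arg}(Y)$ is a consistent dimer model.*
3. *The faces of $G$ correspond to the $C_i$, and common edges correspond to intersection points.*
4. *$D=\{e:s(e)<t(e)\}$ is a perfect matching.*
5. *For suitable gradings and $i<j$, the Maslov index $\mu(e;C_i,C_j)$ is $2$ if $e\in D$ and $1$ otherwise.*
6. *For a suitable branch point of the non-trivial spin structure on each $C_i$, a polygon contributes $+1$ to the $A_\infty$-operations if its node is white, and $-1$ if it is black.*
7. *The characteristic polygon of $(G,D)$ is $\Delta$.*

These are all the conditions of [UY, Definition 6.1].

**Corollary 2.** *Let $X$ be a toric del Pezzo surface and $A$ a finite subgroup of its torus. Let $W_A$ be the pull-back of $W$ to the corresponding finite cover of $(\mathbb C^\times)^2$. Then $D^b\operatorname{coh}[X/A]\cong D^b\mathfrak{Fuk}\,W_A$.*

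**Previous work.** The only proof of Theorem 1 that I know is the one in [UY], with $\mathbb P^1\times\mathbb P^1$ treated in [UY2]. For each surface it follows the branch points of a double cover along every vanishing path and draws the resulting cycles. It then reads the polygons and their argument projections from the drawings.

Futaki and Ueda treated lattice triangles [FU2]. They also built abstract Lefschetz fibrations from consistent dimer models [FU1], without identifying them with Laurent polynomials. Much more general mirror equivalences are now known [Ku, GS, HK], but they do not produce the embedded graph of Theorem 1.

**What is new.** The proof below tracks no branch points and computes no coamoeba.

- Up to symmetry, only three vanishing cycles are computed, each by an explicit contraction.
- The three blow-ups are handled by one argument (§5).
- Consistency, gradings, signs and the characteristic polygon are deduced once for all five surfaces (§3).

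**Borrowed ideas.** The relation between faces and vanishing cycles is due to [FHKV]. The construction of the curves in §3 and the adjustment of their periods follow [FU1]. The graphs in §4 and the covering argument in §6 are those of [UY, UY2]. That a blow-up inserts an edge is known in physics as unhiggsing [FFHH, FHKVW]. Its effect on mirror fibrations is studied in [Ke, HK].

## 2. Standard tools

The sides of our polygons are primitive and lie at lattice distance one from the origin. Any $W$ with such a Newton polygon is therefore nondegenerate at infinity, and the following standard facts apply.

- $W$ is a fibre bundle over its regular values. It has $2\operatorname{Area}\Delta$ critical points, counted with multiplicity [Ko].
- A smooth fibre has one puncture for each side of $\Delta$. The map $\operatorname{Arg}$ sends a small counterclockwise loop around the puncture to the class of the primitive inner normal of that side.
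- The form $d\log x\wedge d\log y/dW$, which defines the gradings, extends over the punctures without zeros or poles.

A *zigzag* in a dimer model is a path that turns alternately maximally left and maximally right. We use one combinatorial result about zigzags.

**Gulotta's criterion** ([G, Theorems 3.1 and 3.3], with [IU1, §4]). *Let $G$ be a dimer model without univalent nodes. Let $P$ be the polygon whose primitive side segments have the zigzag classes as normals. Then $G$ is consistent if and only if it has $2\operatorname{Area}P$ faces. In that case its characteristic polygon is a translate of $\pm P$.*

We recognise vanishing cycles by two observations.

**Lemma 3 (contraction).** *Let $p$ be a nondegenerate critical point, and let $U$ be a convex set of regular values containing $[0,W(p))$. Suppose a non-contractible simple loop in $\Sigma$ shrinks to $p$ through loops in $W^{-1}(U)$. Then it is homotopic to the vanishing cycle of the segment $[0,W(p)]$.*

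*Proof.* We have $W^{-1}(U)\cong\Sigma\times U$. In a Morse chart at $p$, the nearby regular fibres are annuli whose core is the vanishing cycle. So the loop is homotopic to a power of that cycle. A non-contractible simple loop is not a proper power. ∎

**Lemma 4 (continuity).** *Consider a continuous family of such polynomials $W_s$, each with a vanishing path and a loop $\ell_s\subset W_s^{-1}(0)$. The condition that $\ell_s$ is homotopic to the vanishing cycle is open in $s$. It is also closed as long as the Newton polygon is constant.*

*Proof.* A thimble and a homotopy are compact, so they persist under small perturbations. If the Newton polygon is constant, the fibres form a fibre bundle, in which both loops vary continuously. ∎

## 3. Reduction to a graph

Call a graph $Y\subset\Sigma$, with all valences at least three, a *good spine* if the following hold.

- **(S1)** Each component of $\Sigma\setminus Y$ is a once-punctured disc.
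- **(S2)** $\operatorname{Arg}$ embeds $Y$ in $T$, and the closed faces are embedded discs. At each node $\operatorname{Arg}|_\Sigma$ is a local diffeomorphism. It preserves orientation at one end of each edge (the *white* end) and reverses it at the other (the *black* end).
- **(S3)** For some numbering $F_1,\dots,F_n$ of the faces, the cycles $\partial F_i\subset Y$ are homotopic to the members of a distinguished basis, in this order.
- **(S4)** Going counterclockwise around any node in $\Sigma$, the face numbers increase cyclically.
- **(S5)** Each face can be assigned to one of its nodes so that each white node receives an even number of faces, and each black node receives a number congruent to its valence mod $2$.

**Proposition 5.** *If $\Sigma$ has a good spine, then conclusions 1–7 of Theorem 1 hold.*

*Proof.* **The curves.** Thicken each node to a polygon in $\Sigma$ with a corner at the midpoint of each incident edge. Its sides correspond to the faces at that node. By (S2), a face lying to the left of an edge at one end lies to its right at the other end, as seen in $\Sigma$. Hence the sides belonging to $F_i$ join into a simple closed curve $C_i$ homotopic to $\partial F_i$. Two such curves cross exactly once at each common edge.

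Each $C_i$ borders punctured discs of infinite area on both sides. By bulging a side of a polygon into such a disc, we give $C_i$ the same Liouville period as the vanishing cycle, without creating crossings. Homotopic, homologically non-trivial simple curves with equal periods are Hamiltonian isotopic. So the $C_i$ form a distinguished basis.

Every arc of $\bigcup C_i$ borders a punctured disc, and a compact polygon cannot cover such a disc. So the interior of any immersed polygon avoids $\bigcup C_i$, and the polygon is one of the node polygons. This proves 1 and 3.

**The matching.** In $\Sigma$, the arrows run clockwise around every node. By (S4), exactly one of them increases the face number. This proves 4. It also shows that each node polygon contributes an $A_\infty$-operation with output at its corner in $D$.

**Consistency.** By (S2), the boundaries of the punctured discs are the zigzags of $G$. Traversed counterclockwise around its puncture, a zigzag $Z$ is also a closed path of arrows. Its class is the inner normal $\nu_Z$ of a side of $\Delta$. There are $n=2\operatorname{Area}\Delta$ faces, so Gulotta's criterion proves 2.

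**Gradings.** If a zigzag $Z$ has $2m$ edges, then
$$|D\cap Z|\le m-1. \tag{1}$$
To see this, split $Z$ into $m$ consecutive pairs. Each pair lies on the cycle of arrows around a node, so it contains at most one arrow of $D$. If every pair contained one, the remaining parts of these cycles would form a closed path of arrows avoiding $D$. This is impossible, since face numbers strictly decrease along such a path.

Vanishing cycles bound thimbles, so they admit gradings. Choose any gradings and put $\mu(e)=\mu(e;C_{t(e)},C_{s(e)})$. Exchanging the two curves replaces $\mu$ by $1-\mu$. Conclusion 5 thus says that
$$\chi=\mu-1+2\cdot1_D$$
vanishes.

For a polygon with sides $L_j$ in counterclockwise order and corners $p_j$, the turning-tangent theorem gives $\sum_j\bigl(1-\mu(p_j;L_{j-1},L_j)\bigr)=2$. This also applies to the punctured regions, because the grading form extends over the punctures. Therefore
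$$\sum_{e\text{ at a node}}(1-\mu(e))=2,\qquad \sum_{e\in Z}\mu(e)=2.$$
The first identity says that $\chi$ is a cocycle on the cell decomposition of $T$ dual to $G$. The second, together with (1), gives
$$\langle\chi,\nu_Z\rangle=2\bigl(|D\cap Z|-m+1\bigr)\le0.$$
The $\nu_Z$ sum to zero and span $\mathbb R^2$. Hence equality holds in (1), and $\chi$ is a coboundary. Shifting the gradings makes $\chi=0$, which proves 5.

**The characteristic polygon.** For any perfect matching $D'$,
$$\langle1_D-1_{D'},\nu_Z\rangle=m-1-|D'\cap Z|\ge-1.$$
So the characteristic polygon is contained in $\Delta$. By Gulotta's criterion it has the same area as $\Delta$, which proves 7.

**Signs.** The gradings orient the $C_i$. Since every $\mu(e)$ is odd, the sides of a node polygon all run counterclockwise or all run clockwise. The two cases alternate along edges. After shifting all gradings by one if necessary, the clockwise polygons are the black ones.

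Seidel's sign rule ([S2, §9e], recalled in [UY, §4]) now reads as follows. A $d$-gon with $r$ branch points on its boundary has sign $(-1)^r$ if it is white, and $(-1)^{d-1+r}$ if it is black. Place the branch point of $C_i$ on the polygon assigned to $F_i$ by (S5). This proves 6. ∎

## 4. The two minimal surfaces

In both cases the spine is the preimage of a star under a finite branched cover $u:\Sigma\to\mathbb C$ whose branch values are the tips of the star. Condition (S1) follows at once, because a finite unbranched cover of a punctured disc is a union of punctured discs. We write $\alpha,\beta,\gamma$ for the arguments of $x,y,z$.

### $\mathbb P^1\times\mathbb P^1$

Take $W=x+x^{-1}+i(y+y^{-1})$, with critical values $\pm2\pm2i$. The map $u=x+x^{-1}$ is branched over $\pm2$ and $\pm2i$. Put
$$Y=u^{-1}\bigl([-2,2]\cup[-2i,2i]\bigr)=\Sigma\cap\{|x|=1\text{ or }|y|=1\}.$$
For each $x$ with $|x|=1$, the two solutions $y$ have arguments $\pi/2$ and $-\pi/2$. The same holds with $x$ and $y$ exchanged. So $\operatorname{Arg}$ embeds $Y$ as the grid formed by the circles $\alpha=\pm\pi/2$ and $\beta=\pm\pi/2$. It has four square faces, and its nodes are $(\pm i,\pm i)$.

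Off the negative real axes, use the coordinates $\xi_1=x^{1/2}-x^{-1/2}$ and $\xi_2=y^{1/2}-y^{-1/2}$. Each ranges over the star-shaped set $\mathbb C\setminus\{ir:r\in\mathbb R,\ |r|\ge2\}$, and
$$W=2+2i+\xi_1^2+i\xi_2^2.$$
Scaling $(\xi_1,\xi_2)$ to zero contracts the boundary of the central square to $(1,1)$, over the segment $[0,2+2i]$. So Lemma 3 applies to this face.

The map $\rho(x,y)=(-1/y,x)$ preserves $Y$, fixes the node $(i,i)$ and multiplies $W$ by $i$. For (S5), assign all four faces to one node.

### $\mathbb P^2$

Write the torus as $\{xyz=1\}$ and let $\omega=e^{2\pi i/3}$. Take $W_0=x+y+z$, with critical values $3\omega^j$. On its zero fibre $\Sigma_0$ put $u=xy+yz+zx$. Then $x,y,z$ are the roots of $X^3+uX-1$. So $u$ has degree six and is branched where $4u^3=-27$. Put
$$Y_0=\{u^3\in[-27/4,0]\}.$$

The curve $O=\Sigma_0\cap\{z=\bar y\}$ is parametrised by $\beta\in(\pi/2,3\pi/2)$, with
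$$|y|^{-3}=-2\cos\beta,\qquad x=|y|^{-2},\qquad u=x^{-1}-x^2.$$
Its arc $E=\{2\pi/3\le\beta\le4\pi/3\}$ covers the negative leg of the star twice. Hence $Y_0$ consists of the nine images of $E$ under permutations of the coordinates and multiplication by $\omega$. Its nodes are the six permutations of $(1,\omega,\omega^2)$.

On $E$ we have $\operatorname{Arg}=(0,\beta,-\beta)$. So $\operatorname{Arg}$ embeds $Y_0$ as the honeycomb with the three faces
$$H_0=\{\alpha+\beta+\gamma=0,\ \ |\alpha|,|\beta|,|\gamma|\le2\pi/3\},\qquad H_{\pm1}=H_0\pm\tfrac{2\pi}3(1,1,1).$$
The edge $\omega^{\pm1}E$ is the side $\alpha=\pm2\pi/3$ of $H_0$. The sides of $H_0$ on which a coordinate equals $-2\pi/3$ border $H_1$, and the others border $H_{-1}$.

On $\partial H_0$ we have $u\in\omega^{\pm2}\mathbb R_{\le0}$, so $\operatorname{Re}u\ge0$. Consider the homotopy
$$(x,y,z)\longmapsto\frac{(x+r,\ y+r,\ z+r)}{(r^3+ur+1)^{1/3}},\qquad0\le r\le\infty.$$
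It stays in the torus and contracts $\partial H_0$ to $(1,1,1)$. For finite $r$,
$$|W_0|=3r\,|r^3+ur+1|^{-1/3}<3.$$
So Lemma 3 applies, with $U$ the open disc of radius $3$.

The map $\rho(x,y,z)=\omega(z,x,y)$ preserves $Y_0$, fixes the node $(1,\omega,\omega^2)$ and multiplies $W_0$ by $\omega$. Every face contains every node, so for (S5) we assign one face to each of the three black nodes.

### The remaining conditions

In both cases $\rho$ permutes the faces cyclically, which gives (S3).

At each node, the images of the edges have tangent vectors spanning the plane, so $\operatorname{Arg}|_\Sigma$ is a local diffeomorphism there. The two ends of any edge are exchanged by a symmetry of $W$ that reverses the orientation of $T$. This symmetry is the inversion of a coordinate in the first case and a transposition in the second. This gives (S2).

These symmetries are transitive on nodes, so it suffices to check (S4) at the node fixed by $\rho$. The map $\rho$ preserves $d\log x\wedge d\log y$ and multiplies $W$ by $e^{2\pi i/n}$. It therefore acts on the tangent line of $\Sigma$ by $e^{-2\pi i/n}$. Thus going counterclockwise around the node takes us clockwise through the critical values, which is (S4).

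## 5. A blow-up adds a diagonal

On $\{xyz=1\}$ consider
$$W_{a,b,c}=x+y+z-a\,yz-b\,zx-c\,xy,\qquad|a|,|b|,|c|\le\varepsilon.$$
Each non-zero parameter blows up one fixed point of $\mathbb P^2$. For $k$ blow-ups we take
$$(a,b,c)=\varepsilon(1,\omega^2,\omega),\quad\text{with the last }3-k\text{ entries replaced by }0. \tag{2}$$

**Proposition 6.** *For small $\varepsilon>0$, the polynomial given by (2) is a Lefschetz fibration whose zero fibre has a good spine. This spine is the honeycomb with one long diagonal added in each of $k$ hexagons.*

*Proof.* **Step 1: critical values.** Three critical values lie near the points $3\omega^j$. If $a\ne0$, substitute $y=y'/a$ and $z=z'/a$. On compact subsets of the torus,
$$aW=y'+z'-y'z'+O(\varepsilon^3).$$
So there is a nondegenerate critical point with value $(1+o(1))/a$. The same holds for $b$ and $c$, and by Kouchnirenko's count there are no other critical points.

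For the parameters (2), the sector of angle $2\pi/3$ centred on $\omega^j\mathbb R_{>0}$ thus contains one critical value near $3\omega^j$. If $0\le j<k$, it contains one more, of the form $\omega^j(1+o(1))/\varepsilon$.

**Step 2: the graph.** The equations $xyz=1$ and $W=0$ are multilinear, and they define a family of compact curves $\overline\Sigma_{a,b,c}\subset(\mathbb P^1)^3$. The curve $\overline\Sigma_0$ is $\Sigma_0$ together with $P=(0,\infty,\infty)$ and its two cyclic permutations. In the coordinates $\eta=1/y$ and $\zeta=1/z$, we have $x=\eta\zeta$, and the equation is
$$\eta+\zeta+\eta^2\zeta^2-\eta\zeta(b\eta+c\zeta)=a. \tag{3}$$
So the family is smooth for small $\varepsilon$. Near $P$, the function $\eta$ is a local coordinate, and the punctures are $\eta=0$ and $\eta=a$.

By Ehresmann's theorem and a partition of unity, there is a smooth trivialisation $\Phi:\overline\Sigma_0\to\overline\Sigma_{a,b,c}$ with $\eta\circ\Phi=\eta+a/2$ near $P$, and likewise at the other two points. We use $\Phi$ to identify the fibres. *The punctures near $P$ then become the points $\eta=\pm a/2$ of the fixed curve $\overline\Sigma_0$.*

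Add $P$ to the curve $O$. In the $\eta$-plane, $O$ becomes the convex oval
$$2\operatorname{Re}\eta+|\eta|^4=0.$$
Write $O=E\cup K$, where $K$ is the arc through $P$ joining the ends of $E$. At $P$, the tangent of $K$ has argument $\pi/2$ mod $\pi$, and that of $\omega^{\pm1}K$ has argument $\mp\pi/6$. The three ovals $\omega^jO$ meet only at $P$, because they have different values of $\arg x$. Since any two of them cross exactly once, they are non-contractible.

Let $R$ be the disc of $\overline\Sigma_0\setminus Y_0$ that contains $P$. The function $u$ has a double pole at $P$ and is non-negative on $K$. So $R$ is a double cover of the complement of the star, branched at $P$. It is a hexagon, which the diagonals $K$, $\omega K$ and $\omega^{-1}K$ cut into six triangles.

Define
$$Y=Y_0\cup\bigcup_{0\le j<k}\rho^jK.$$
Since $W_{a,b,c}\circ\rho=\omega W_{\omega b,\omega c,\omega a}$, it suffices from now on to study $K$, with $a=\varepsilon$, $b\in\{0,\omega^2\varepsilon\}$ and $c\in\{0,\omega\varepsilon\}$. The arc $K$ separates the punctures $\pm\varepsilon/2$ in $R$, so (S1) holds.

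**Step 3: $\operatorname{Arg}$ embeds the graph.** Before the perturbation, $\operatorname{Arg}(K\setminus P)$ consists of the two end pieces $\pi/2<|\beta|\le2\pi/3$ of the diagonal $(0,\beta,-\beta)$ of $H_0$. We show that the perturbation fills in the middle.

Let $K_\delta$ be the part of $K$ where $|\eta|\le\delta$. A point $\eta_0\in K_\delta$ is moved to $\eta=\eta_0+\varepsilon/2$. The translated convex oval surrounds the origin, so $\beta=-\arg\eta$ is strictly monotone along $\Phi(K_\delta)$. By (3), as $\delta,\varepsilon\to0$,
$$\zeta\,(1+o(1))=\varepsilon-\eta=\bar\eta+|\eta_0|^4.$$
Since $|\eta|\ge|\operatorname{Im}\eta_0|\ge|\eta_0|/2$, it follows that $\zeta/\bar\eta\to1$ uniformly. Thus $\operatorname{Arg}\Phi(K_\delta)$ lies arbitrarily close to the middle piece $|\beta|\le\pi/2$ of the diagonal, which is in the interior of $H_0$.

Fix such a $\delta$ for each added arc. What remains of the graph lies in a compact subset of $\Sigma_0$. There $\operatorname{Arg}$ is an embedding, is an immersion on each edge, and gives the edges distinct directions at the nodes. These properties persist for small $\varepsilon$, and so does the monotonicity of $\beta$ on the two end pieces.

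Hence $\beta$ is strictly monotone along all of $\Phi(K)$, and $\operatorname{Arg}$ embeds $Y$. The new edge cuts $H_0$ into two quadrilaterals $H^\pm$, close to $H_0\cap\{\pm\alpha\ge0\}$. Its ends are those of $E$, so they have opposite colours. This proves (S2).

For (S5), give the node previously assigned to $H_0$ to a half that contains it. Assign the other half to the black end of $K$, whose valence has increased by one.

**Step 4: the new vanishing cycle.** Let $q=(1+o(1))/a$ be the large critical value. We claim that $\omega O$ is homotopic to the vanishing cycle of the broken line from $0$ through $e^{-i\pi/3}$ to $q$.

Start with $W_{-\varepsilon,0,0}$. It is real on the totally real surface $\zeta=\bar\eta$, where its level set of value $t$ is
$$|\eta|^4-t|\eta|^2+2\operatorname{Re}\eta=-\varepsilon.$$
For $t\le0$ the left side is strictly convex in $\eta$. So, as $t$ decreases from $0$, these curves are ovals that shrink to a point. That point minimises $W$ on the real surface, so it is a critical point of $W$. By Step 1, its value is the only negative real critical value. By Lemma 3, the oval at $t=0$ is its vanishing cycle.

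For $a=\varepsilon e^{i\pi/3}$ we have $W_{a,0,0}(\omega p)=\omega W_{-\varepsilon,0,0}(p)$. For this $a$ the broken line is straight, and its vanishing cycle is $\omega$ times the oval just found. That curve is $C^1$-close to $\omega O$. Like $\omega O$, it crosses the short segment between the two punctures transversally. So the two curves are homotopic, and the claim holds for these parameters.

Now rotate $a$ from $\varepsilon e^{i\pi/3}$ to $\varepsilon$, and then move $(b,c)$ linearly from $0$ to its final value.

- The punctures $\pm a/2$ never meet $\omega O$, whose tangent at $P$ has argument $-\pi/6$.
- The broken line never meets another critical value. It stays in the right half-plane and passes below the critical value near $3$, and all the others have negative real part.

The Newton polygon changes only when $(b,c)$ leaves $0$, and there we need only the openness statement of Lemma 4. The claim follows from that lemma.

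When $a=\varepsilon$, the two triangles of $R$ between $\omega K$ and $K$ contain no puncture. Sliding $\omega K$ across them turns $\omega O=\omega E\cup\omega K$ into the unique four-cycle containing $\omega E$, $K$ and two further edges of $Y_0$. This cycle is $\partial H^+$.

Thus $\partial H^+$ is the vanishing cycle of a path to $q$ passing *below* the critical value near $3$. The same argument with $\omega^{-1}$ in place of $\omega$ shows that $\partial H^-$ is the vanishing cycle of a path passing *above* it.

**Step 5: the basis.** By Lemma 4, each $\partial H_j$ is still the vanishing cycle of the straight path to the critical value near $3\omega^j$. Write $C=\partial H_0$ and $C^\pm=\partial H^\pm$. By Step 4, both $(C^-,C)$ and $(C,C^+)$ are distinguished bases for the sector $|\arg t|<\pi/3$.

They differ by a Hurwitz move $(A,B)\mapsto(B,\tau_BA)$, where $\tau$ denotes the Dehn twist of the appropriate fixed handedness. In particular $C^+=\tau_CC^-$.

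We use two standard identities for the geometric intersection number $i$ [FM, Chapter 3]: $i(\tau_AB,B)=i(A,B)^2$, and $\tau_A\tau_BA=B$ when $i(A,B)=1$. The curves $C^\pm\simeq\omega^{\pm1}O$ cross once, so $i(C,C^-)=1$. Hence
$$\tau_{C^+}C=\tau_C\tau_{C^-}\tau_C^{-1}C=\tau_C\tau_{C^-}C=C^-.$$
A second Hurwitz move therefore gives the basis $(C^+,C^-)$. Doing this in each sector with two critical values proves (S3).

In the clockwise order, $H_1,H_0,H_{-1}$ has been replaced by $H_1,H^+,H^-,H_{-1}$. At both ends of $K$, the half $H^+$ borders $H_1$ and the half $H^-$ borders $H_{-1}$. At every other node only one half occurs. So (S4) is preserved. ∎

Theorem 1 follows from §4 and Propositions 5 and 6.

## 6. Proof of Corollary 2

Write $A=\ker(\phi\otimes\mathbb C^\times)$ for an injective map $\phi:\mathbb Z^2\to\mathbb Z^2$. Then $[X/A]$ is the toric stack of $\phi(\Delta)$, which is also the Newton polygon of $W_A$.

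Thimbles and polygons are simply connected, so they lift to the cover. The map $\operatorname{Arg}$ commutes with the covering, and consistency is a condition on the universal cover of $T$. Hence properties 1–6 lift. As in [UY], the lifts of one $C_i$ are disjoint and may be ordered arbitrarily.

Pulling back perfect matchings shows that the new characteristic polygon contains $\phi(\Delta)$. By Gulotta's criterion its area is half the number of faces, namely $|\det\phi|\,n/2=\operatorname{Area}\phi(\Delta)$. So it equals $\phi(\Delta)$.

Properties 1–6 identify the objects, morphisms and operations of $\mathfrak{Fuk}\,W_A$ with those of the directed $A_\infty$-category of the lifted pair $(G,D)$. We finish with the same algebraic input as [UY]. For a consistent dimer model with a perfect matching as in property 4, that category is derived equivalent to coherent sheaves on the toric stack of the characteristic polygon ([IU3, Theorem 7.2] and [FU1, Proposition 3.2]). ∎

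## References

- [FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
- [FFHH] B. Feng, S. Franco, A. Hanany, Y.-H. He, *Unhiggsing the del Pezzo*, arXiv:hep-th/0209228.
- [FHKV] B. Feng, Y.-H. He, K. Kennaway, C. Vafa, *Dimer models from mirror symmetry and quivering amoebae*, Adv. Theor. Math. Phys. 12 (2008), 489–545.
- [FHKVW] S. Franco, A. Hanany, K. Kennaway, D. Vegh, B. Wecht, *Brane dimers and quiver gauge theories*, arXiv:hep-th/0504110.
- [FU1] M. Futaki, K. Ueda, *Exact Lefschetz fibrations associated with dimer models*, arXiv:0912.1656.
- [FU2] M. Futaki, K. Ueda, *Dimer models and homological mirror symmetry for triangles*, arXiv:1004.3620.
- [G] D. Gulotta, *Properly ordered dimers, R-charges, and an efficient inverse algorithm*, arXiv:0807.3012.
- [GS] B. Gammage, V. Shende, *Mirror symmetry for very affine hypersurfaces*, Acta Math. 229 (2022), 287–346.
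- [HK] P. Hacking, A. Keating, *Homological mirror symmetry for log Calabi–Yau surfaces*, arXiv:2005.05010.
- [IU1] A. Ishii, K. Ueda, *A note on consistency conditions on dimer models*, arXiv:1012.5449.
- [IU2] A. Ishii, K. Ueda, *Dimer models and the special McKay correspondence*, arXiv:0905.0059.
- [IU3] A. Ishii, K. Ueda, *Dimer models and exceptional collections*, arXiv:0911.4529.
- [Ke] G. Kerr, *Weighted blowups and mirror symmetry for toric surfaces*, Adv. Math. 219 (2008).
- [Ko] A. Kouchnirenko, *Polyèdres de Newton et nombres de Milnor*, Invent. Math. 32 (1976), 1–31.
- [Ku] T. Kuwagaki, *The nonequivariant coherent-constructible correspondence for toric stacks*, arXiv:1610.03214.
- [S1] P. Seidel, *Fukaya Categories and Picard–Lefschetz Theory*, European Mathematical Society, 2008.
- [S2] P. Seidel, *Homological mirror symmetry for the quartic surface*, arXiv:math/0310414.
- [UY] K. Ueda, M. Yamazaki, *Homological mirror symmetry for toric orbifolds of toric del Pezzo surfaces*, arXiv:math/0703267.
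- [UY2] K. Ueda, M. Yamazaki, *Dimer models for parallelograms*, arXiv:math/0606548.
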